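\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tm}{time}
\DeclareMathOperator{\lag}{lag}

\title{The Simultaneous Conjugacy Problem in Diagram Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the simultaneous conjugacy problem in every diagram group over a semigroup presentation with solvable word problem, answering a 1999 question of Guba and Sapir. The solution is a polynomial-time reduction to that word problem. We also show that in every diagram group the simultaneous and the ordinary conjugacy problems are polynomial-time equivalent, and we determine the size of a smallest conjugator up to a quadratic error. For Thompson's group $F$ this gives a polynomial-time algorithm and an optimal bound on conjugator length, both uniform in the length of the tuples.
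\end{abstract}

\maketitle

\section*{Introduction}

Two tuples $\bx=(x_1,\dots,x_k)$ and $\bx'=(x_1',\dots,x_k')$ in a group are \emph{conjugate} if a single element $g$ satisfies $g^{-1}x_ig=x_i'$ for all $i$. The \emph{simultaneous conjugacy problem} asks for an algorithm that recognizes conjugate tuples. It can be unsolvable even when the ordinary conjugacy problem, the case $k=1$, is solvable \cite{BH}.

Let $G=D(\cP,w)$ be the diagram group of a semigroup presentation $\cP$ with base word $w$. Thompson's group $F$ is the case $\cP=\langle a\mid a^2=a\rangle$, $w=a$. Guba and Sapir solved the ordinary conjugacy problem in $G$ when $\cP$ has solvable word problem, and showed that this hypothesis cannot be omitted \cite[Section 15]{GS1}. In \cite[Problem 1]{GS2} they asked whether the simultaneous problem is solvable under the same hypothesis.

Kassabov and Matucci gave a positive answer for $F$ by piecewise-linear methods. This is Theorem A of Matucci's thesis \cite{Ma}; see also \cite{KM}. For single elements of $F$, conjugacy is decidable in linear time \cite{BM1}. Belk and Matucci \cite{BM2} proved that the conjugator length function of $F$ is quadratic, and noted that their arguments adapt to finite presentations of finite semigroups. Tarocchi \cite{Ta} recently treated single elements of symmetric diagram groups. To our knowledge, the general question of Guba and Sapir has remained open.

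Elements of $G$ will be given as reduced diagrams, and $\|g\|$ is the number of edges in the diagram of $g$. In the following statements $N=\sum_i(\|x_i\|+\|x_i'\|)$.

\begin{thmA}
There is a polynomial-time algorithm, independent of $\cP$, $w$ and $k$, with the following behavior. Given $\bx$ and $\bx'$, it either reports correctly that they are not conjugate, or returns pairs of words $(w_0,w_0'),\dots,(w_m,w_m')$ of total length at most $N$ such that
\[
\bx\text{ and }\bx'\text{ are conjugate}\iff w_j=w_j'\text{ modulo }\cP\text{ for all }j.
\]
From derivations of these equalities it constructs a conjugator in polynomial time. In particular, if $\cP$ has solvable word problem, then $D(\cP,w)$ has solvable simultaneous conjugacy problem.
\end{thmA}

The next two results need no hypothesis on $\cP$ either.

\begin{thmB}
In every diagram group, an instance of the simultaneous conjugacy problem reduces in polynomial time to two instances of the ordinary conjugacy problem in the same group.
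\end{thmB}

\begin{thmC}
Suppose that $\bx$ and $\bx'$ are conjugate. Let $\rho$ be the least total number of applications of relations needed to turn each $w_j$ into $w_j'$. Then the least number of cells in a conjugator lies between $\rho$ and $\rho+130N^2$.
\end{thmC}

\begin{corD}
In $F$, simultaneous conjugacy can be decided, and a conjugator found, in polynomial time, with $k$ part of the input. Conjugate tuples of total word length $n$ have a conjugator of word length $O(n^2)$, with a constant independent of $k$. This order of growth is optimal.
\end{corD}

Several ingredients come from earlier work. Absolutely reduced diagrams, their components, and the cyclic centralizer of a component are due to Guba and Sapir \cite{GS1}; we reprove what we need of the last two. The idea that an overlapping element removes the remaining freedom of a conjugator on a component comes from \cite{Ma,KM}. There it is applied to functions on an interval. A general diagram group can contain free subgroups, and so need not be a group of piecewise-linear functions of an interval. We replace the interval by a family of trees parametrized by an interval.

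Section \ref{sec:back} sets up these trees. Section \ref{sec:one} proves linear bounds for the dynamics of one element, and Section \ref{sec:pin} studies the interaction of two elements. Section \ref{sec:sim} constructs a complete invariant of tuples and proves Theorems A and B. Section \ref{sec:len} describes centralizers and proves Theorem C and Corollary D.

\section{Background and Tools}\label{sec:back}

\subsection{The universal 2-cover}

As in \cite{GS1}, the sides of a relation are distinct non-empty words, and no relation is listed together with its reverse. The presentation may be infinite.

Start with a directed path $o$ labelled $w$, from a vertex $\iota$ to a vertex $\tau$. Whenever a directed path is labelled by one side of a relation, and is not yet that side of a cell for this relation, attach such a cell along it. The other side of the cell consists of new edges and new interior vertices. The union $K$ of all stages is the \emph{universal 2-cover} of \cite[Section 8]{GS3}. A cell of $K$ is determined by its relation and one of its sides.

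Paths in $K$ are always directed. A \emph{spanning path} runs from $\iota$ to $\tau$. Let $X$ be the graph whose vertices are the spanning paths, two of them being adjacent if one is obtained from the other by \emph{crossing} a cell, that is, by replacing one side of the cell with the other. We use the following standard facts; see \cite[Section 8]{GS3}, \cite[Theorem 3.13]{Fa} and the survey \cite{Ge}.

\begin{itemize}
\item[(K1)] $K$ has no directed cycles, and every path extends to a spanning path. We write $p\le q$ if there is a path from $p$ to $q$.
\item[(K2)] $X$ is a median graph, the $1$-skeleton of Farley's CAT(0) cube complex. Its hyperplanes correspond to the cells of $K$. For $u,v\in X$, the cells separating $u$ from $v$ are the cells of a reduced diagram $\Delta(u,v)\subseteq K$ with top $u$ and bottom $v$. The path $u$ and the labelled diagram determine $v$.
\item[(K3)] $G$ acts on $K$, preserving labels and directions and never exchanging the sides of a cell. Two spanning paths with the same label differ by a unique element of $G$. The reduced diagram of $g$ is $\Delta(o,go)$.
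\item[(K4)] If $a$ is a set of vertices and edges on a common spanning path, then the set $X_a$ of spanning paths containing $a$ is convex.
\end{itemize}
The description of the hyperplanes and (K4) follow by induction from the construction: attaching a cell along a path $a$ glues $X_a\times[0,1]$ to $X$ along $X_a$.

For $p<q$, the \emph{segment} $\alpha=[p,q]$ is the subcomplex formed by the paths from $p$ to $q$ and the cells between them. An edge, cell or segment is \emph{outside} $\alpha$ if it ends at a vertex $\le p$ or starts at a vertex $\ge q$. A cell \emph{cuts} a set $Y\subseteq X$ if it separates two points of $Y$. For a path $a$ from $p$ to $q$, the cells that cut $X_a$ are exactly those outside $\alpha$.

By (K4), any two paths $a,a'$ from $p$ to $q$ are connected by crossing cells of $\alpha$. Hence $\Delta(a,a')$ is defined, the two labels are equal modulo $\cP$, and an element fixing $a$ fixes $\alpha$ pointwise. Let $G_\alpha$ be the subgroup fixing $[\iota,p]$ and $[q,\tau]$ pointwise. It is the diagram group of the label of $a$, and two paths from $p$ to $q$ with the same label differ by a unique element of $G_\alpha$. If $g$ fixes $p$ and $q$, its \emph{restriction} $g_\alpha$ is the element of $G_\alpha$ that agrees with $g$ on $\alpha$.

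We also use three basic properties of median graphs \cite{Ro}. Here $Y$ and $Z$ are non-empty convex sets.

\begin{itemize}
\item[(M1)] $Y$ is an intersection of halfspaces and has a \emph{gate map} $\pi_Y\colon X\to Y$. The cells separating $u$ from $\pi_Y(u)$ are those separating $u$ from $Y$. So $\pi_Y(u)$ lies on a geodesic from $u$ to any point of $Y$.
\item[(M2)] $\pi_Y(Z)$ is convex, and it is cut exactly by the cells that cut both $Y$ and $Z$. The number of cells separating $Y$ from $Z$ is $d(Y,Z)$, and this equals $d(\pi_Z(u),\pi_Y\pi_Z(u))$ for $u\in Y$.
\item[(M3)] A family consisting of an odd number of points has a \emph{majority}: a point which, for every cell, is on the same side as most members of the family.
\end{itemize}

\subsection{A family of trees}

Parametrize the edges of $o$ by the consecutive unit intervals of $[0,|w|]$. A path with $m$ parametrized edges is parametrized by $[0,1]$, with time $1/m$ spent on each edge. We require the two sides of each cell to have the same parametrization. By the construction of $K$, this gives each edge an increasing homeomorphism from $[0,1]$ onto a subinterval of $[0,|w|]$, and each vertex a \emph{position}. Every spanning path tiles $[0,|w|]$.

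Each $g\in G$ induces an increasing homeomorphism of $[0,|w|]$, also written $g$, that carries the parametrization of each edge $e$ to that of $ge$. This is the action of a transition scheme \cite[Section 4]{GS4}, and it need not be faithful. A \emph{bump} of $g$ is a maximal interval of points moved by $g$.

An edge or cell with interval $[s,s']$ is \emph{over} $t$ if $s\le t<s'$, and \emph{strictly over} $t$ if $s<t<s'$. For $0\le t<|w|$, let $\cT_t$ be the graph whose nodes are the edges of $K$ over $t$, joined by the cells over $t$. It is a tree, because each newly attached cell over $t$ joins an old node to a new one.

A spanning path $u$ has one edge $u(t)$ over $t$. The halfspaces of a cell over $t$ are the preimages, under $u\mapsto u(t)$, of its two sides in $\cT_t$. Thus the cells over $t$ that separate $u$ from $v$ form the geodesic from $u(t)$ to $v(t)$. An element $g$ maps $\cT_t$ onto $\cT_{gt}$, and if it fixes an edge over $t$ then $gt=t$.

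\subsection{Computing in $K$}

We store $v\in X$ as the diagram $\Delta(o,v)$, and we store vertices, edges and cells by marking them on such diagrams. Multiplication and reduction of diagrams compute $gv$ and $\Delta(u,v)$ in polynomial time. The union in $K$ of a list of diagrams is built by attaching their cells one at a time, skipping those already present.

Given $v\in X_a$, we find the gate of $u$ in $X_a$ by starting at $v$ and crossing cells towards $u$ for as long as we can stay in $X_a$. A majority is found similarly, by crossing cells towards the majority side. By (M2) we can then compute $d(X_a,X_b)$ and test whether $p\le q$. All these operations take polynomial time.

Every cell used to compute the words in Theorem A is a translate of a cell in the input, so no further information about $\cP$ is needed. Positions are used only in the proofs.

\section{Dynamics of a Single Element}\label{sec:one}

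Throughout this section we fix $x\in G$.

\subsection{Components and bands}

The \emph{$n$-th step} of $v\in X$ is the diagram $\Delta(x^nv,x^{n+1}v)$, where $n\in\Z$. A path $u\in X$ is \emph{axial} if no cell belongs to two of its steps. Equivalently, $\Delta(u,xu)$ is absolutely reduced. Every element has an axial path \cite[Section 15]{GS1}.

The cells in the steps of an axial path $u$ are the \emph{band cells}. They have infinite orbits. The sequence $x^nu$ starts on one side of a band cell, which we call \emph{before} it, and ends on the other side, \emph{after} it. If a cell $J$ has infinite orbit and $v\in X$, then only finitely many translates of $J$ separate $u$ from $v$. Hence
\begin{equation}\label{eq:ends}
x^nu\text{ and }x^nv\text{ are on the same side of }J\text{ for all large }|n|.
\end{equation}
In particular, the band cells and their orientations do not depend on $u$.

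\begin{defin}
A \emph{component} of $x$ is a segment $[p,q]$ such that $x$ fixes $p$ and $q$, but fixes no other vertex and no edge of $[p,q]$.
\end{defin}

\begin{lem}[Fixed Objects]\label{lem:fixed}
Let $u$ be axial, and divide it into pieces at the vertices fixed by $x$.
\begin{itemize}
\item[(i)] The components of $x$ are the segments spanned by the pieces that are not fixed edges. If $x$ fixes vertices $p<q$, then each component lies in $[p,q]$ or outside it. If none lies in it, $x$ fixes $[p,q]$ pointwise.
\item[(ii)] A vertex, edge or cell fixed by some $x^m$, $m\ge1$, is fixed by $x$. The fixed edges and cells are exactly those outside every component.
\end{itemize}
\end{lem}

\begin{proof}
Let $a$ be a set of vertices and edges on a common spanning path, all fixed by $x^m$.

\emph{Claim.} The members of $a$ are fixed by $x$, and they lie on an axial path obtained from $u$ by crossing fixed cells.

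Suppose first that $a$ lies on $u$. Then it lies on $x^mu$, and by convexity on $xu$. The path $xu$ also contains $xa$. An increasing homeomorphism fixes its periodic points, so each member of $a$ has the same position or interval as its image. It is therefore fixed.

Otherwise, choose a cell $J$ with a side on $u$ that separates $u$ from $X_a$. The sequence $x^{mn}u$ crosses $J$ at most once, so $J$ separates $x^{mn}u$ from $X_a$ for infinitely many $n$. For these $n$, the cell $x^{-mn}J$ belongs to the finite set of cells separating $u$ from $X_a$. So a power of $x$ fixes $J$. By the first case $x$ fixes the side of $J$ on $u$, and hence $J$. Crossing $J$ gives an axial path closer to $X_a$, and the Claim follows by induction.

Crossing fixed cells does not change the non-fixed pieces. So every fixed vertex, fixed edge or side of a fixed cell lies on a spanning path together with all these pieces. Hence the pieces span components, and fixed edges and cells are outside them. The Claim for $a=\{p,q\}$ gives the rest of (i), and the Claim for a side of a cell gives the first assertion of (ii) for cells. Finally, an edge or cell outside all components lies in a segment spanned by a path of fixed edges, so it is fixed.
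\end{proof}

For the rest of the section $\alpha=[p,q]$ is a component, and $\eta<\zeta$ are the positions of $p$ and $q$. By the lemma, $x$ fixes no edge over a point of $[\eta,\zeta)$. If $t$ belongs to no such interval, then $x$ fixes the edge $u(t)$.

Every band cell lies in a component. The set $A$ of band cells in $\alpha$ is the \emph{band} of $\alpha$. The parts of the steps of $u$ lying in $\alpha$ form the \emph{strip} of $\alpha$. No edge of $\alpha$, and no vertex other than $p,q$, is periodic. So each of them lies on at most $|u|$ of the paths $x^nu$, and these paths are consecutive by convexity. It follows that:
\begin{itemize}
\item the strip is the union of the cells of $A$, so it does not depend on $u$;
\item some cell of $A$ starts at $p$, and some cell of $A$ ends at $q$;
\item for $t\in[\eta,\zeta)$, the edges and cells of the strip over $t$ form an oriented bi-infinite line $\Lambda_t\subseteq\cT_t$.
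\end{itemize}

Borrowing a term from \cite{CS}, we say that $x$ \emph{skewers} a cell $J$ if $xJ^+\subsetneq J^+$ for one of its halfspaces $J^+$. In this case every sequence $x^nv$ crosses $J$ exactly once. Indeed, membership in $J^+$ is monotone in $n$. It is not constant, since no vertex lies in all, or in none, of a bi-infinite strictly nested sequence of halfspaces. In particular, a cell skewered by any non-zero power of $x$ is a band cell.

\subsection{The Drift Lemma}

Let $v\in X$ be any path for which $\Delta(v,xv)$ has at most $N$ edges. The $n$-th step of $v$ is \emph{irregular at $t$} if $xt\ne t$ and the closed interval with endpoints $x^{-n}t$ and $x^{1-n}t$ contains the position of a vertex of $\Delta(v,xv)$. The orbit of $t$ is monotone. So a vertex accounts for at most two irregular steps, and for none unless its position is in the bump containing $t$. Thus at most $2N$ steps are irregular at $t$.

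\begin{lem}[Drift]\label{lem:drift}
Let $t\in[\eta,\zeta)$. Every step of $v$ that is regular at $t$ contains a skewered cell over $t$. If $t\neq\eta$, this cell can be chosen strictly over $t$.
\end{lem}

\begin{proof}
\emph{Case 1: $xt=t$.} Then $x$ translates $\Lambda_t$, so all cells of $\Lambda_t$ are skewered. Every step of $v$ contains a translate of each of them. It remains to find one strictly over $t$ when $t\ne\eta$.

Let $u$ be axial. If an edge of $u$ is strictly over $t$, take a cell of $A$ containing it. Otherwise $t$ is the position of a vertex $r$ of $u$. The vertex of $xu$ at that position is $xr\ne r$. Hence $r$ is an interior vertex of a side of a cell of $\Delta(u,xu)$, and this cell will do.

\emph{Case 2: $xt\neq t$.} Applying a power of $x$, we may assume that the step is $\Delta(v,xv)$. By regularity, the same edges and cells of this diagram are over $t$ and over $xt$, and they are strictly over both. They form a geodesic
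\[
e_0,\ J_1,\ e_1,\ \dots,\ J_m,\ e_m
\]
in both $\cT_t$ and $\cT_{xt}$, with $e_0=v(t)$ and $e_m=(xv)(xt)=xe_0$. Its image under $x$ is a geodesic of $\cT_{xt}$ that starts at $e_m$. Let $j$ be the length of the overlap of these two geodesics, so that $xe_i=e_{m-i}$ for $i\le j$.

If $2j\ge m$, then $x$ fixes the middle node or exchanges the sides of the middle cell. Both are impossible, so $2j<m$. The geodesic from $e_0$ to $xe_m$ now crosses $J_{j+1}$ and later $xJ_{j+1}$, in corresponding directions. Thus $x$ skewers $J_{j+1}$.
\end{proof}

\begin{lem}[Window]\label{lem:window}
If a cell $J$ belongs to steps $n$ and $n'$ of $v$, then $|n-n'|\le 2N+1$.
\end{lem}

\begin{proof}
The cell $J$ is not fixed, so its orbit is infinite. Let it be over $t$.

Suppose that $t$ is in the half-open interval of a component. A skewered cell over $t$ is crossed exactly once, and a walk in a tree cannot cross $J$ both before and after such a cell. So all steps strictly between $n$ and $n'$ are irregular at $t$.

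Otherwise $x$ fixes an edge $e$ over $t$. If step $n$ contains $J$, then $x^{-i}J$ lies on the geodesic from $e$ to $v(t)$ for $i=n$ or $i=n+1$. The translates of $J$ are distinct and equidistant from $e$, so this holds for at most one $i\in\Z$. Hence $|n-n'|\le1$.
\end{proof}

\begin{cor}\label{cor:axial}
The majority $u$ of the paths $x^nv$, $|n|\le 2N+2$, is axial. Hence an axial path and the components of $x$ can be computed in polynomial time.
\end{cor}

\begin{proof}
Put $M=2N+2$ and fix a cell $J$. For some $n_0$, the side of $J$ containing $x^nv$ is constant for $n\le n_0$, and constant for $n\ge n_0+M$. The side of $x^ju$ is decided by a vote among the indices with $|n-j|\le M$.

If the initial and final sides agree, the outcome does not depend on $j$. Suppose they differ. Passing from $j$ to $j+1$ either removes a vote for the initial side or adds a vote for the final side. So the number of votes for the final side never decreases, and $x^ju$ crosses $J$ at most once.
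\end{proof}

\begin{lem}\label{lem:stray}
Let $u$ be axial and $0\le t<|w|$. Among the cells over $t$ that separate $v$ from $u$, at most $N$ are neither fixed cells nor band cells.
\end{lem}

\begin{proof}
Let $J$ be such a cell. All the paths $x^nu$ are on one side of $J$, so by \eqref{eq:ends} some step of $v$ contains $J$. Thus the orbit of $J$ meets $\Delta(v,xv)$.

Suppose that $x^mJ$ is another such cell. Both lie on the geodesic from $v(t)$ to $u(t)$, so their halfspaces not containing $u$ are strictly nested. The element $x^m$ carries one of these halfspaces to the other. So $x^m$ or $x^{-m}$ skewers $J$, and $J$ is a band cell, a contradiction. Hence the cells in question lie in distinct orbits.
\end{proof}

\subsection{The lag between two paths}

For $J\in A$, let $\tm_v(J)$ be the index of the first step of $v$ containing $J$. Then $\tm_v(xJ)=\tm_v(J)+1$. By Lemma \ref{lem:window},
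\begin{equation}\label{eq:time}
x^nv\text{ is }\begin{cases}\text{before }J&\text{if }n\le\tm_v(J),\\ \text{after }J&\text{if }n\ge\tm_v(J)+2N+2.\end{cases}
\end{equation}
The \emph{lag} between $v$ and a second path $v'$ is the function
\[
\lag(J)=\tm_v(J)-\tm_{v'}(J)
\]
on $A$. It is constant on $x$-orbits.

\begin{prop}[Uniform Lag]\label{prop:lag}
If $\Delta(v,xv)$ and $\Delta(v',xv')$ have at most $N$ edges each, then $|\lag(L)-\lag(L')|\le22N$ for all $L,L'\in A$.
\end{prop}

\begin{proof}
Let $J$ be a skewered cell on $\Lambda_t$, and $J'$ the next skewered cell on this line. Let $\omega(t,J)$ count the steps of $v$ strictly between $\tm_v(J)$ and $\tm_v(J')$, together with the analogous steps of $v'$. Any cell $J''$ of $\Lambda_t$ between $J$ and $J'$, inclusive, satisfies $\tm_v(J)\le\tm_v(J'')\le\tm_v(J')$, and likewise for $v'$. Therefore
\begin{equation}\label{eq:omega}
|\lag(J'')-\lag(J)|\le1+\omega(t,J).
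\end{equation}
By Lemma \ref{lem:drift}, the steps counted by $\omega(t,J)$ are irregular at $t$. So $\sum_J\omega(t,J)$ vanishes if $t$ is fixed. Otherwise it is at most twice the number of vertices of the two diagrams positioned in the bump of $t$. In particular it is at most $4N$.

Let $Z\subseteq[\eta,\zeta)$ consist of all fixed points of $x$ in this interval, one point of each bump, and points over which $L$ and $L'$ lie. Then
\[
\sum_{t\in Z}\sum_J\omega(t,J)\le12N.
\]
Form a graph $\Gamma$ whose vertices are the orbits of skewered cells in $A$. There are at most $N$ of these, since each meets $\Delta(v,xv)$. For each $t\in Z$ and each consecutive pair $J,J'$ as above, join the orbits of $J$ and $J'$ by an edge.

\emph{Claim.} The graph $\Gamma$ is connected.

For $t\in Z$, the skewered cells over $t$ determine a connected subgraph $\Gamma_t$. If $t$ lies in a bump, its orbit accumulates at both endpoints of the bump. So $\Gamma_t$ meets $\Gamma_s$, where $s$ is the left endpoint. We can therefore assign a connected component of $\Gamma$ to every point of $[\eta,\zeta)$: a fixed point $t$ receives the one containing $\Gamma_t$, and a bump receives the one containing $\Gamma_t$ for all $t\in Z$ in that bump.

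This assignment is locally constant. At a fixed point $s$, Lemma \ref{lem:drift} gives a skewered cell $J$ over a whole neighborhood of $s$ in $[\eta,\zeta)$. A bump that meets a small neighborhood of $s$ has an endpoint in it, so a translate of $J$ is over each point of that bump. Thus all points near $s$ receive the connected component of the orbit of $J$. Since $[\eta,\zeta)$ is connected, the Claim follows.

Summing \eqref{eq:omega} along a simple path in $\Gamma$ shows that the lags of two skewered cells differ by at most $(N-1)+12N$. By \eqref{eq:omega} again, the lags of $L$ and $L'$ are each within $1+4N$ of the lag of a skewered cell. The total is at most $22N$.
\end{proof}

\section{Pinning a Component}\label{sec:pin}

We keep the notation $x$, $\alpha=[p,q]$, $A$, $\eta$, $\zeta$, and consider a second element $z\in G$.

\begin{defin}
The element $z$ \emph{shifts} $\alpha$ if $q\le zp$ or $zq\le p$. It \emph{respects} $\alpha$ if it fixes $p$ and $q$ and commutes with $x_\alpha$. If it does neither, it \emph{pins} $\alpha$.
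\end{defin}

Each of these properties is unchanged on replacing $z$ by $z^{-1}$, and each can be tested in polynomial time.

\begin{lem}\label{lem:shift}
\begin{itemize}
\item[(i)] If $z$ shifts $\alpha$, then $\alpha$ is contained in a component of $z$ whose interval is strictly longer.
\item[(ii)] If $z$ respects $\alpha$, then each component of $z$ equals $\alpha$ or is outside it.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $q\le zp$, so some spanning path $v$ passes through $p,q,zp,zq$. Since $z\eta\ge\zeta$, the interval $[\eta,\zeta]$ lies in the interior of the interval of a component $\beta$ of $z$. It suffices to show that each endpoint $r$ of $\beta$ is comparable with each $p'\in\{p,q\}$.

Suppose instead that $X_r\cap X_{p'}=\emptyset$. Let $J$ be the first cell crossed by a shortest path in $X$ from $X_r$ to $X_{p'}$. It separates these two sets, and $r$ is an interior vertex of one of its sides. Let $t$ be the position of $r$. The nodes $u(t)$, $u\in X_r$, form a $z$-invariant subtree $R\subseteq\cT_t$. Because $v\in X_{p'}$, the cell $J$ is the first cell on the geodesic from $R$ to $v(t)$. Because $v\in X_{zp'}$, so is $zJ$. Hence $zJ=J$. But $J$ is strictly over $t$, so it is not outside $\beta$. This contradicts Lemma \ref{lem:fixed}(ii).

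(ii) By Lemma \ref{lem:fixed}(i), each component of $z$ lies in $\alpha$ or outside it. The element $x_\alpha$ permutes those in $\alpha$ and preserves their order, so it fixes their endpoints. These endpoints must then be $p$ and $q$.
\end{proof}

For $v\in X$, let $D(v)$ be the number of cells that separate $v$ from $zv$ and are outside neither $\alpha$ nor $z\alpha$. Applying $z^{-1}$ shows that $z$ and $z^{-1}$ give the same number. The next result is the main step of the paper. It plays the role that the Fine--Wilf periodicity theorem plays for words.

\begin{prop}[Pinning]\label{prop:pin}
Suppose that $z$ pins $\alpha$. Let $v,v'\in X$ be such that $\Delta(v,xv)$ and $\Delta(v',xv')$ have at most $N$ edges each, and $D(v),D(v')\le N$. Then $|\lag(J)|\le122N$ for all $J\in A$.
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{prop:lag}, after exchanging $v$ and $v'$ if necessary, $\lag\ge100N$ on all of $A$. Let $S$ be the set of cells separating $v$ from $v'$. By \eqref{eq:time}, $S$ contains every $J\in A$ with $0\le\tm_v(J)\le96N$. So $A\cap S$ contains the following families, each consisting of more than $4N$ cells over a common point:
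\begin{itemize}
\item cells starting at $p$ (translates of one such cell);
\item cells ending at $q$ (likewise);
\item cells strictly over any given $t\in(\eta,\zeta)$ (by Lemma \ref{lem:drift}).
\end{itemize}

\emph{Step 1: for $h=z^{\pm1}$, each of these families contains a cell $J$ such that $hJ$ is outside $\alpha$ or belongs to $A$.}

Suppose that none of the cells $hJ$ is outside $\alpha$. They are not outside $h\alpha$ either. So at most $2N$ of them separate $v$ from $hv$ or $v'$ from $hv'$. They all separate $hv$ from $hv'$, so the remaining ones, more than $2N$ in number, belong to $S$. These are over a common point, and by Lemma \ref{lem:fixed}(ii) they are not fixed by $x$. Lemma \ref{lem:stray}, applied to $v$ and to $v'$, shows that one of them is a band cell. It is not outside $\alpha$, so it belongs to $A$.

\emph{Step 2: $z$ fixes $p$ and $q$.}

Suppose that $z(\eta,\zeta)$ is disjoint from $(\eta,\zeta)$. Replacing $z$ by $z^{-1}$ if necessary, we have $z\eta\ge\zeta$. Step 1 for the cells starting at $p$ then forces $q\le zp$. So $z$ shifts $\alpha$, contrary to the hypothesis.

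Suppose that the two intervals overlap but differ. Then $ht\in\{\eta,\zeta\}$ for some $t\in(\eta,\zeta)$ and $h=z^{\pm1}$. A cell strictly over $\eta$ or $\zeta$ is neither outside $\alpha$ nor in $A$. This contradicts Step 1 for the cells strictly over $t$.

Hence $z$ fixes $\eta$ and $\zeta$, and it sends no cell of $A$ outside $\alpha$. By Step 1, some cell of $A$ starts at $zp$. The only vertex of $\alpha$ at position $\eta$ is $p$, so $zp=p$. In the same way $zq=q$.

\emph{Step 3: the commutator $c=x^{-1}z^{-1}xz$ fixes $\alpha$ pointwise.}

For $t\in[\eta,\zeta)$, let $\ell_t$ be the oriented geodesic from $v(t)$ to $v'(t)$. If $h\in\{x^{\pm1},z^{\pm1}\}$, the ends of $h\ell_t$ are within $N$ of the corresponding ends of $\ell_{ht}$. So $h$ maps the part of $\ell_t$ at distance more than $N$ from its ends into $\ell_{ht}$. It preserves the orientation, and changes distances to the ends by at most $N$.

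Let $\Sigma$ be the set of skewered cells $J\in A$ with $40N\le\tm_v(J)\le50N$. By Lemma \ref{lem:drift}, the cells of $\Sigma$ over $t$ lie on $\ell_t$ at distance at least $38N$ from its ends. Hence $c$ maps the subgeodesic they span into $\ell_{ct}$, preserving orientation.

Both $x$ and $z$ act on the middle part of $\ell_\eta$ as translations. So $c$ fixes the cells of $\Sigma$ over $\eta$. Next, suppose that $c$ fixes one cell of $\Sigma$ over some $t$. Then $ct=t$, and $c$ acts on the subgeodesic as a translation with a fixed point. So it fixes all cells of $\Sigma$ over $t$.

By Lemma \ref{lem:drift}, the set $\Sigma$ has a cell over $\eta$, and the open intervals of its cells cover $(\eta,\zeta)$. By connectedness, $c$ fixes every cell of $\Sigma$. Thus $c$ fixes an edge over every $t\in[\eta,\zeta)$, and so it has no component in $\alpha$. Lemma \ref{lem:fixed}(i) completes Step 3.

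Steps 2 and 3 say that $z$ respects $\alpha$, which is a contradiction.
\end{proof}

\section{The Simultaneous Conjugacy Problem in $D(\cP,w)$}\label{sec:sim}

\subsection{Choosing a path in each component}

Let $\alpha=[p,q]$ be a component of an element $x$. The edges of its strip that start at $p$ are the nodes $e_n$, $n\in\Z$, of the oriented line $\Lambda_\eta$. We have $xe_n=e_{n+\sigma}$, where $1\le\sigma\le\|x\|$ because every orbit of band cells meets $\Delta(o,xo)$.

Let $u_n$ be a shortest path in the strip from $p$ to $q$ that begins with $e_n$. To break a tie between two such paths, look at the first vertex where they branch, at position $t$, and prefer the edge that comes earlier on $\Lambda_t$. The sequence $(u_n)$ depends only on $x$ and $\alpha$, up to a shift of the index, and $xu_n=u_{n+\sigma}$.

\begin{lem}\label{lem:paths}
The paths $u_0,\dots,u_{\sigma-1}$ can be computed in polynomial time. The centralizer $Z_\alpha$ of $x_\alpha$ in $G_\alpha$ is infinite cyclic.
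\end{lem}

\begin{proof}
Compute an axial path $u$ by Corollary \ref{cor:axial}, and take $e_0=u(\eta)$. Each of $e_0,\dots,e_{\sigma-1}$ begins a path from $p$ to $q$ in $\Delta(u,xu)$, so the corresponding $u_n$ has polynomial length. A vertex of the strip other than $p,q$ lies in at most $|u|+1$ consecutive steps of $u$. So breadth-first search in polynomially many steps finds $u_n$.

An element of $Z_\alpha$ preserves the strip and its orientation, so it shifts the sequence $(u_n)$. It is determined by the image of $u_0$. Hence $Z_\alpha$ embeds in $\Z$, and it contains $x_\alpha\ne1$.
\end{proof}

Now let $\bx=(x_1,\dots,x_k)$ and $H=\langle x_1,\dots,x_k\rangle$. A component $\alpha$ of $x_i$ is \emph{pinned} if some $x_j$ pins it, and \emph{central} if every $x_j$ respects it. If it is neither, some $x_j$ shifts it.

If $\alpha$ is central, then all the restrictions $(x_j)_\alpha$ lie in the cyclic group $Z_\alpha$. Hence $Z_\alpha$ centralizes $H$, and $\alpha$ is central for every $x_j$ that has it as a component.

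Make a \emph{list} of the pairs $(i,\alpha)$ in which $\alpha$ is a pinned or central component of $x_i$, keeping a central segment only for the least possible $i$. Order the list by $i$, and then from left to right. By Lemma \ref{lem:shift}(i), every component of every $x_j$ is contained in a listed component. By Lemma \ref{lem:shift}(ii), a central listed component is outside all other listed components.

For each entry $(i,\alpha)$ we choose one of the paths $u_n$ associated with $x_i$ and $\alpha$, and call it $u_\alpha$.
\begin{itemize}
\item If $\alpha$ is pinned, take the least $n$ that minimizes
\[
\delta(n)=\sum_{j=1}^k d\bigl(X_{u_n},\,x_jX_{u_n}\bigr).
\]
\item If $\alpha$ is central, take any $n$ for which the labelled diagram $\Delta(u_n,x_iu_n)$ comes first in a fixed lexicographic order on diagrams.
\end{itemize}

\begin{lem}\label{lem:choice}
The paths $u_\alpha$ exist and can be computed in polynomial time. If $\bx$ and $\bx'$ are conjugate, then some conjugator carries the chosen paths of $\bx'$ to those of $\bx$, in the order of the lists.
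\end{lem}

\begin{proof}
Write $x=x_i$. In the central case the diagram $\Delta(u_n,xu_n)$ depends only on $n$ modulo $\sigma$, so there are just $\sigma$ candidates.

Suppose that $z=x_j$ pins $\alpha$. Let $v_n$ be obtained from an axial path of $x$ by substituting $u_n$ for its part in $\alpha$. Since $v_{n+\sigma}=x_\alpha v_n$, the diagrams $\Delta(v_n,xv_n)$ are periodic in $n$. So they have at most $N_1$ edges, where $N_1$ is polynomially bounded and computable. The cells counted by $D(v_n)$ are those separating $X_{u_n}$ from $zX_{u_n}$, so $D(v_n)\le\delta(n)$. On the cells of $\Lambda_\eta$, the lag between $v_0$ and $v_n$ is within $1$ of $n/\sigma$. Proposition \ref{prop:pin} therefore gives
\[
\delta(n)\le\delta(0)\quad\Longrightarrow\quad |n|\le\sigma\bigl(122\max\{N_1,\delta(0)\}+1\bigr).
\]
So the least minimizer exists and lies in a polynomial range, which we search.

A conjugator carries the list of $\bx'$ to that of $\bx$, and carries the sequences $(u_n)$ to one another up to shifts. It therefore matches the chosen paths in the pinned components. In a central component $\alpha$, two admissible choices give the same diagram, so they differ by an element of $Z_\alpha$. This element centralizes $H$ and fixes all other listed components pointwise. Multiplying by such elements gives the required conjugator.
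\end{proof}

\subsection{A complete conjugacy invariant}

Let $\pi_1,\dots,\pi_s$ be the gate maps onto the sets $X_{u_\alpha}$, in the order of the list. Put
\[
Y=\pi_1\cdots\pi_s(X),\qquad y=\pi_1\cdots\pi_s(o).
\]
Choose a point in each $X_{u_\alpha}$. By (M1), all the successive gates lie in the convex hull of $o$ and these points. So they have polynomial size, and $y$ is computable in polynomial time. Write
\[
y=\gamma_0\,\beta_1\,\gamma_1\cdots\beta_m\,\gamma_m,
\]
where the \emph{gaps} $\gamma_j$ consist of edges fixed by $H$, and the \emph{blocks} $\beta_j$ consist of edges not fixed by $H$. Only $\gamma_0$ and $\gamma_m$ may be empty. Let $w_j$ be the label of $\gamma_j$. The endpoints of the blocks are fixed by $H$, so we can define
\[
\Delta_{ij}=\Delta(\beta_j,x_i\beta_j).
\]

\begin{lem}[Gaps]\label{lem:gaps}
\begin{itemize}
\item[(i)] $Y$ consists of the paths obtained from $y$ by replacing each gap with an arbitrary path having the same endpoints.
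\item[(ii)] The edges and cells fixed by $H$ are exactly those in the segments spanned by the gaps.
\item[(iii)] No cell fixed by $H$ separates $o$ from $y$, and $\sum_j|w_j|\le\sum_i\|x_i\|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (M2), $Y$ is convex and is cut exactly by the cells outside all listed components. These are the cells outside all components of all the $x_i$, that is, the cells fixed by $H$. Crossing such a cell changes only fixed edges, so all paths of $Y$ have the same blocks. Conversely, every cell in the segment of a gap is fixed, and hence cuts $Y$. By (M1), crossing it does not lead out of $Y$.

(ii) An edge $e$ fixed by $H$ is outside all listed components, so $X_e$ meets each $X_{u_\alpha}$. By (M1), every gate map $\pi_l$ sends $X_e$ into itself. Hence $e$ lies on a path of $Y$, and by (i) it lies in the segment of a gap. The statement for cells follows by considering their sides.

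(iii) A cell fixed by $H$ cuts every $X_{u_\alpha}$, so no gate map crosses it. For the inequality, we show that each edge $e$ of a gap belongs to one of the diagrams $\Delta(o,x_io)$. Let $e$ be over $t$. If $e=o(t)$ we are done. Otherwise let $J$ be the last cell on the geodesic from $o(t)$ to $e$. It separates $o$ from $y$, so $x_iJ\ne J$ for some $i$. The geodesic from $(x_io)(t)$ to $e$ ends with $x_iJ$. Hence the geodesic from $o(t)$ to $(x_io)(t)$ passes through $e$.
\end{proof}

We use primes for the data attached to $\bx'$. The empty word is equal modulo $\cP$ only to itself.

\begin{thm}\label{thm:inv}
The tuples $\bx$ and $\bx'$ are conjugate if and only if
\begin{itemize}
\item[(a)] $m=m'$ and $\Delta_{ij}=\Delta_{ij}'$ as labelled diagrams for all $i,j$, and
\item[(b)] $w_j=w_j'$ modulo $\cP$ for all $j$.
\end{itemize}
In this case there is a conjugator carrying each $\beta_j'$ to $\beta_j$.
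\end{thm}

\begin{proof}
Suppose that the tuples are conjugate, and take the conjugator $g$ of Lemma \ref{lem:choice}. Then $gY'=Y$, so $gy'\in Y$. By Lemma \ref{lem:gaps}(i), $g\beta_j'=\beta_j$, and $g\gamma_j'$ has the same endpoints as $\gamma_j$. This gives (a) and (b).

Conversely, assume (a) and (b). Apply a derivation of $w_j'$ from $w_j$ to each gap of $y$. This produces a path $y''\in Y$ with the same label as $y'$. The labelled diagrams $\Delta(y'',x_iy'')$ and $\Delta(y',x_i'y')$ are equal, since both consist of the $\Delta_{ij}$ on the blocks and trivial diagrams on the gaps. Let $g$ be the element with $gy'=y''$. By (K2), $gx_i'g^{-1}y''=x_iy''$. By (K3), $gx_i'g^{-1}=x_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Compute the data of both tuples. If (a) fails, report that they are not conjugate. Otherwise return the pairs $(w_j,w_j')$, whose total length is at most $N$ by Lemma \ref{lem:gaps}(iii). Given derivations, the conjugator constructed above is the product of diagrams $\Delta(o,y)\,\Delta(y,y'')\,\Delta(y',o)$, where the middle factor is the sum of the derivations and trivial diagrams.
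\end{proof}

\subsection{Reduction to the ordinary conjugacy problem}

We use Serre's lemma \cite[I.6.5]{Se}: if $x_1,\dots,x_k$ act on a tree without inversions, and each $x_i$ and each $x_ix_l$ fixes a node, then they have a common fixed node.

\begin{proof}[Proof of Theorem B]
We may assume that condition (a) of Theorem \ref{thm:inv} holds. If $m=0$ both tuples are trivial, so assume $m\ge1$.

Let $t$ be the position of the initial vertex of a block. The group $H$ acts on $\cT_t$, and by Lemma \ref{lem:gaps}(ii) it fixes no node. So one of the elements $x_i$, $x_ix_l$ fixes no node. By Lemma \ref{lem:fixed}, this element has a component starting at the initial vertex of the block. By left--right symmetry, one of these elements has a component ending at the terminal vertex of the block. Such elements can be found by Corollary \ref{cor:axial}.

Fix $\epsilon\in\{0,1\}$. For each $j$ choose $h_j$ among these elements as follows. If $j\equiv\epsilon\pmod 2$, it has a component ending where $\beta_j$ ends. Otherwise it has a component starting where $\beta_j$ starts. Let $\xi_\epsilon$ be the product, over all $j$, of the restriction of $h_j$ to the segment of $\beta_j$. Define $\xi_\epsilon'$ by the same words in $\bx'$ and the blocks $\beta_j'$.

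If $\bx$ and $\bx'$ are conjugate, the conjugator of Theorem \ref{thm:inv} also conjugates $\xi_\epsilon$ to $\xi_\epsilon'$.

Conversely, suppose that $\xi_\epsilon$ and $\xi_\epsilon'$ are conjugate. By (a), they have the same diagrams, and so the same numbers of components, on corresponding blocks. A conjugator matches their components in order. If $j\equiv\epsilon\pmod2$, each endpoint of $\gamma_j$ is $\iota$, $\tau$, or an endpoint of the neighboring component of $\xi_\epsilon$, and likewise for $\gamma_j'$. So the conjugator carries the endpoints of $\gamma_j'$ to those of $\gamma_j$. Hence $w_j=w_j'$ modulo $\cP$ for these $j$.

The two values of $\epsilon$ together give condition (b). So the tuples are conjugate if and only if both pairs $(\xi_0,\xi_0')$ and $(\xi_1,\xi_1')$ are conjugate.
\end{proof}

\section{Centralizers and Conjugator Length}\label{sec:len}

\subsection{Centralizers}

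The conjugators between two tuples form a coset of a centralizer, so the following result describes all of them.

\begin{prop}
Let $r$ be the number of central components in the list of $\bx$. Then
\[
C_G(H)\cong\Z^r\times\prod_jD(\cP,w_j),
\]
where the product runs over the non-empty gaps.
\end{prop}

\begin{proof}
Consider the groups $Z_\alpha$ of the central components and the groups $G_\gamma$ of the segments $\gamma$ spanned by gaps. They centralize $H$. Their segments are outside one another, so they generate their direct product.

Let $g\in C_G(H)$. It preserves each listed component, and it fixes $u_\alpha$ when $\alpha$ is pinned. When $\alpha$ is central, $g_\alpha\in Z_\alpha$. After dividing by these restrictions, $g$ fixes all the chosen paths, so it preserves $Y$. By Lemma \ref{lem:gaps}(i) it fixes every block, and so it lies in $\prod G_\gamma$.
\end{proof}

\subsection{The size of a conjugator}

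\begin{proof}[Proof of Theorem C]
Let $g$ be a conjugator and put $v'=go$. The diagram $\Delta(v',x_iv')$ is a copy of the diagram of $x_i'$. The cells of $g$ form the set $S$ of cells separating $o$ from $v'$. For each listed pair $(i,\alpha)$ we consider the lag between $o$ and $v'$ on the band of $\alpha$, taken with respect to $x_i$.

\emph{Step 1: bounding the lags.} If $\alpha$ is pinned, then $|\lag|\le122N$ for every conjugator, by Proposition \ref{prop:pin}. If $\alpha$ is central, replacing $g$ by $(x_i)_\alpha^n\,g$ adds $n$ to the lag on $\alpha$. It does not change the lags on the other listed components, whose cells are fixed by $(x_i)_\alpha$. So we may assume that the lag vanishes at some cell of each central band. By Proposition \ref{prop:lag}, $|\lag|\le22N$ on these bands.

\emph{Step 2: cells fixed by $H$.} By Lemma \ref{lem:gaps}(ii), any conjugator carries the segment of $\gamma_j'$ to that of $\gamma_j$. By Lemma \ref{lem:gaps}(iii), no cell fixed by $H$ separates $o$ from $y$, or $v'$ from $gy'$. So the cells of $S$ fixed by $H$ are the cells of the diagrams $\Delta(\gamma_j,g\gamma_j')$. There are at least $\rho$ of them, which proves the lower bound.

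Multiplying $g$ on the left by elements of the groups $G_\gamma$, we can make each $g\gamma_j'$ any path with the same endpoints and label. So we can arrange that exactly $\rho$ cells of $S$ are fixed by $H$. These elements fix all cells in the listed components, so the lags do not change.

\emph{Step 3: the remaining cells.} An infinite $\langle x_i\rangle$-orbit that meets the finite set $S$ contains a cell $J\in S$ with $x_i^{-1}J\notin S$. This cell separates $o$ from $x_io$, or $v'$ from $x_iv'$. So at most $\|x_i\|+\|x_i'\|$ such orbits meet $S$, and there are at most $N$ of them over all $i$.

We have $x_i^{-n}J\in S$ exactly when $J$ separates $x_i^no$ from $x_i^nv'$. This bounds the intersection of $S$ with two types of orbits.
\begin{itemize}
\item Suppose that $J$ is moved by $x_i$ but is not a band cell of $x_i$. By \eqref{eq:ends} and Lemma \ref{lem:window}, its orbit has at most $2(2N+1)$ cells in $S$.
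\item Suppose that $J$ is in the band of a listed pair $(i,\alpha)$. By \eqref{eq:time}, its orbit has at most $|\lag(J)|+2N+2\le126N$ cells in $S$.
\end{itemize}
Every cell $J$ not fixed by $H$ is of one of these types. Indeed, some $x_j$ moves $J$. If $J$ is a band cell of $x_j$, it lies in a component of $x_j$, and hence in a listed component $\alpha$ of some $x_i$. Then $x_i$ moves $J$, and $J$ is either in the band of $(i,\alpha)$ or not a band cell of $x_i$.

Thus at most $126N^2$ cells of $S$ are not fixed by $H$, and the upper bound follows.
\end{proof}

\subsection{Thompson's group $F$}

\begin{proof}[Proof of Corollary D]
Over $\langle a\mid a^2=a\rangle$ any two non-empty words $a^i$ and $a^j$ are equal, by an evident derivation of length $|i-j|$. So Theorem A decides conjugacy and finds a conjugator in polynomial time. Moreover $\rho\le N$.

For $f\in F$ with $c$ cells, the word length of $f$ in the two standard generators lies between $c/2-2$ and $2c$ \cite{BM2}, and $\|f\|=1+3c/2$. After discarding the indices with $x_i=x_i'=1$, we therefore have $N=O(n)$. Theorem C gives a conjugator of word length $O(n^2)$. Belk and Matucci \cite{BM2} show that quadratic length is needed for $k=1$. Padding their examples with identity elements gives the same lower bound for every $k$.
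\end{proof}

We have not optimized the degree of the polynomial running time, and our method does not reach the linear bound known for single elements of $F$.

\begin{quest}
Can simultaneous conjugacy in $F$ be decided in linear time?
\end{quest}

\end{document}
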